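\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\newcommand{\G}{\mathbf G}\newcommand{\Hbf}{\mathbf H}
\newcommand{\Af}{\mathbf A_f}\newcommand{\bT}{\mathbf T}\newcommand{\ba}{\mathbf a}
\newcommand{\cO}{\mathcal O}\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}\newcommand{\cZ}{\mathcal Z}
\newcommand{\sX}{\mathsf X}\newcommand{\sV}{\mathsf V}\newcommand{\Inv}{\mathbf{Inv}}
\newcommand{\ov}{\overline}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\Stab}{Stab}
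\DeclareMathOperator{\cyc}{cyc}\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Distribution and Congruence Relations for Special Cycles\\ on Unitary Shimura Varieties at Inert Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At an inert prime, Heegner points satisfy a distribution relation and a congruence relation. We prove both relations, with integer coefficients, for the Gan--Gross--Prasad cycles on Shimura varieties for $\U(n-1,1)\times\U(n-2,1)$, for every $n\ge3$. The congruence holds at all but finitely many inert places. It is an equality of algebraic cycles, and it gives the reduction of the ramified cycle as an explicit polynomial in a partial Frobenius. From it we deduce Kolyvagin's formula for the ramification of the derived classes. We also extend Jetchev's local conductor formula from $n=3$ to all $n$, and we determine, for each conductor, the Hecke operators that can occur in a distribution relation.
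\end{abstract}

\section{Introduction}

\subsection{Motivation}
Kolyvagin's method uses two properties of the Heegner points $x_c$ at an inert prime $p\nmid c$ \cite[Prop.~3.7]{Gro91}:
$$\Tr x_{cp}=T_p\,x_c,\qquad x_{cp}\equiv\Fr_p x_c \quad\text{modulo a prime above }p .$$
The first produces the derived cohomology classes, and the second computes their ramification at $p$.

Jetchev \cite[Thm.~1.6]{Jet14} proved an analogue of the first property for special cycles on $\U(2,1)\times\U(1,1)$ at inert places. He noted that a congruence on cycles would also be needed, and he expected his formula for the conductor of a cycle to extend to higher rank. At split places, distribution relations were later proved for $n=3$ in \cite{BBJ16}, and in all ranks by Boumasmoud \cite{Bou21}, Lai--Skinner \cite{LS24} and Cai--Fan--Lai \cite{CFL24}. Cornut \cite{Cor18} studied inert places for unitary cycles on orthogonal Shimura varieties.

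We know of no earlier analogue of the second property for these cycles. The obvious candidate is not available, because the reflex field is now the CM field, and its Frobenius at an inert place fixes the reduction of every special cycle. We show that the right substitute is the Frobenius of one of the two factors of the Shimura variety.

\subsection{Main results}

\paragraph{Hermitian spaces, Shimura varieties and special cycles.}
Let $E/F$ be a CM extension and let $n\ge3$, of either parity. Let $V=W\perp Ee$ be a Hermitian space of dimension $n$ with $\la e,e\ra=1$. Assume that $W$ has signature $(n-2,1)$ at one real place and is positive definite at the others. For $\star\in\{V,W\}$ put $\G_\star=\Res_{F/\Q}\U(\star)$, and let $X_\star$ be the ball of negative lines. Let $\Hbf\subset\G=\G_V\times\G_W$ and $Y\subset X_V\times X_W$ be the diagonal copies of $\G_W$ and $X_W$.

Fix lattices $L_W$ and $L_V=L_W\oplus\cO_Ee$, and a level $K=K_V\times K_W$ that stabilizes them and acts trivially on them modulo some integer $N_0\ge3$. The Shimura variety $\Sh=\Sh_V\times\Sh_W$ of level $K$ is smooth over $E$ of dimension $2n-3$. For $g\in\G(\Af)$, the \emph{special cycle} $\cZ_K(g)$ is the image of $Y\times gK$ in $\Sh$. It has dimension $n-2$. We write $\Z[\cZ_K]$ for the group generated by these cycles.

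An inert place $\tau$ of $F$, above a prime $p$, is \emph{allowable} if $L_{W,\tau}$ is self-dual and $K=K_\tau K^{(\tau)}$, with $K_\tau$ the stabilizer of $(L_{V,\tau},L_{W,\tau})$. It is \emph{good} if moreover $p$ is odd and unramified in $E$, and the same conditions on the lattices and on $K$ hold at all places above $p$. All but finitely many inert places are good. Throughout, $\tau$ is an allowable inert place, $\varpi$ is a uniformizer of $F_\tau$, and $q$ is the order of its residue field.

\paragraph{Galois properties of special cycles.}
Put
\begin{gather*}
\Inv=\{a\in\Z_{\ge0}^{n-1}: a_i\ge a_{i+2}\text{ for } i\le n-3\},\\
c(a)=\min\{a_1-a_3,\ a_2-a_4,\ \dots,\ a_{n-3}-a_{n-1},\ a_{n-2},\ 2a_{n-1}\}.
\end{gather*}

\begin{thm}[Local Conductor Formula]\label{thm:cond}
(i) The map $\inv_\tau$ of Section~\ref{ss:inv} is a bijection $H_\tau\backslash G_\tau/K_\tau\to\Inv$.

(ii) Let $a=\inv_\tau(g_\tau)$. The stabilizer of $\cZ_K(g)$ in $E_\tau^\times$, acting through the Artin map, is $F_\tau^\times(\cO_{F_\tau}+\varpi^{c(a)}\cO_{E_\tau})^\times$. Thus the local conductor of $\cZ_K(g)$ is $\varpi^{c(a)}$.
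\end{thm}

For $n=3$ this is \cite[Thm.~1.2]{Jet14}. Decompositions like (i) are due to Kato--Murase--Sugano \cite{KMS03} for orthogonal groups and to Khoury \cite{Kho08} for unitary groups. We give a direct proof because (ii) needs a specific normal form.

Fix the component $g^{(\tau)}$ of $g$ away from $\tau$. It determines abelian extensions $E_0\subset E_1\subset\cdots$ of $E$ such that the cycles $\cZ_K(g_\tau g^{(\tau)})$ of local conductor $\varpi^c$ are defined over $E_c$ (Section~\ref{ss:cyc}). For $c\ge1$ the extension $E_c/E_0$ is totally ramified above $\tau$, of degree $q^{c-1}(q+1)$.

\paragraph{Hecke polynomials.}
Let $\cH=\cH_V\otimes\cH_W$ be the spherical Hecke algebra at $\tau$ with coefficients in $\Z$. It acts on cycles by correspondences. Let $N=\dim\star$, and write the Satake parameters of $\U(\star)$ as $x_1,\dots,x_N$, where $x_{N+1-i}=x_i^{-1}$ and the middle one is $1$ if $N$ is odd. The polynomials
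$$H_\star(z)=\prod_{i=1}^N(z-q^{N-1}x_i),\qquad R_\star(u)=\prod_{i=1}^{\lceil N/2\rceil}\bigl(u-q^{N-1}(x_i+x_i^{-1})\bigr)$$
have coefficients in $\cH_\star$. The Hecke polynomial $H_\tau(z)$ of \cite{Jet14} has as roots the products of a root of $H_V$ and a root of $H_W$. Letting $\alpha$ and $\beta$ run over the roots of $R_V$ and $R_W$, we define
$$\Pi(w)=\prod_{\alpha,\beta}(\alpha-\beta-w)=\sum_jC_jw^j\in\cH[w],\qquad
Q(z)=\frac{\Pi(0)-\Pi\bigl((q^2-1)z\bigr)}{q+1}\in\cH[z].$$
For $n=3$, with the generators of \cite{Jet14}, one has $\Pi(w)=(t_{1,0}-t_{0,1}-w)\bigl((q+1)(2q-1)-t_{0,1}-w\bigr)$.

\paragraph{Distribution and congruence relations.}
If $\tau$ is good, then $\Sh$ has a smooth integral model at $\tau$. Let $S_V\times S_W$ be its geometric special fibre. Let $\phi_V$ and $\phi_W$ be the $q^2$-Frobenius endomorphisms of the two factors, acting on cycles by push-forward. We fix a place of $\ov E$ above $\tau$ and write $\ov\xi$ for the reduction of a cycle $\xi$. For $A(z)=\sum A_jz^j\in\cH[z]$ we abbreviate
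$$A(\phi_\star)\,\ov\xi:=\sum_j\phi_\star^j\bigl(\ov{A_j\xi}\bigr).$$

\begin{thm}[Horizontal Distribution and Congruence Relations]\label{thm:main}
Let $\xi$ be a special cycle of trivial local conductor at the allowable inert place $\tau$. There is an element $\xi'\in\Z[\cZ_K]$, defined over $E_1$, with the following properties.

(i) $\Tr_{E_1/E_0}\xi'=C_0\,\xi$. Moreover $H_\tau(1)\in(q+1,C_0)$, so $H_\tau(\Fr_\tau)\xi$ is also a trace from $E_1$.

(ii) If $\tau$ is good, then
$$\ov{\xi'}=Q(\phi_W)\,\ov\xi$$
as an equality of algebraic cycles on $S_V\times S_W$.
\end{thm}

Part (ii) is our main result. It determines the ramification of Kolyvagin's derived class (Theorem~\ref{thm:fs}). Part (i) alone only computes $(q+1)\ov{\xi'}$, which loses information in the finite groups where the local classes lie.

The next theorem shows that the operator in (i) is optimal, and it treats all conductors. For $j\ge0$ define $\ba(j)\in\Inv$ by $\ba(j)_i=\lceil j(n-i)/2\rceil$, and choose a cycle $\xi_j=\cZ_K(g_\tau g^{(\tau)})$ with invariant $\ba(j)$.

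\begin{thm}\label{thm:ideal}
There is a unique $P_j\in\cH$ with $\Tr_{E_j/E_0}\xi_j=P_j\xi_0$. For $T\in\cH$ and $c\ge0$, the cycle $T\xi_0$ is the trace of an algebraic cycle defined over $E_c$ if and only if $T$ lies in
$$I_c=\sum_{j=0}^c\,[E_c:E_j]\,P_j\,\cH .$$
One has $P_1\equiv\pm C_0\pmod{q+1}$, and so $I_1=(q+1,C_0)$.
\end{thm}

\begin{rem}
The passage from $\xi$ to $\xi'$ is a substitution at $\tau$ that does not depend on $g^{(\tau)}$. Performing it at several places gives cycles $\xi(\mathfrak m)$, indexed by squarefree products of good places at which $\xi$ is unramified. Each pair $\xi(\mathfrak m)$, $\xi(\mathfrak m\tau)$ satisfies (i) and (ii), so these cycles satisfy both of Kolyvagin's axioms. We do not prove (ii) at the finitely many allowable places that are not good, and we do not pursue bounds on Selmer groups.
\end{rem}

\begin{rem}\label{rem:formal}
In \cite{Jet14} a double coset $\bigsqcup g_iK$ acts by $\cZ_K(g)\mapsto\sum\cZ_K(gg_i)$. As Shah \cite{Sha23} pointed out, this is not the action by correspondences, which is the one compatible with Abel--Jacobi maps. Proposition~\ref{prop:formal} extends Jetchev's relation, with his action and his conductor $\varpi^2$, to every $n$. For the action by correspondences, the conductor $\varpi$ in Theorem~\ref{thm:main} cannot be raised without inverting $p$ (Remark~\ref{rem:sharp}).
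\end{rem}

\begin{rem}
Optimality of norm relations was studied by Groutides \cite{Grou24} for $\mathrm{GL}_2\times\mathrm{GL}_2$. The closest precedents for (ii) that we know are the Eichler--Shimura relations of B\"ultel--Wedhorn \cite{BW06} and Koskivirta \cite{Kos14}, and Terstiege's description of the special fibres of special divisors for $n=3$ \cite{Ter13}.
\end{rem}

\subsection{Outline of the article}
Section~\ref{sec:cycles} identifies special cycles with functions on pairs of lattices. Section~\ref{sec:galois} proves Theorem~\ref{thm:cond}, and Section~\ref{sec:hecke} computes $C_0\xi_0$ modulo $q+1$. Section~\ref{sec:cong} shows that $\Pi((q^2-1)\phi_W)$ kills the reduction of every special cycle. This holds for cycles, and not only for their classes, because the basic locus of $S_V\times S_W$ has dimension exactly $n-2$. Section~\ref{sec:dist} completes the proofs and treats the derived classes.

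\section{Shimura Varieties and Special Cycles}\label{sec:cycles}

\subsection{Lattices and Hecke operators}
Write $k_0=F_\tau$, $k=E_\tau$ and $\cO=\cO_k$. In local arguments $V,W,G,H$ denote the completions at $\tau$, and Hermitian forms are linear in the first variable. Let $U_0\subset k^\times$ be the group of elements of norm one, and let $U_c$ be its subgroup of elements $\equiv1\bmod\varpi^c$. Since $k/k_0$ is unramified,
$$U_c=\{t/\bar t: t\in\cO^\times,\ t\equiv1\bmod\varpi^c\}.$$
The determinant maps $H$ onto $U_0$, and we call its kernel $H^1$.

In a space of dimension $N$, the elementary divisors of one self-dual lattice with respect to another are $\varpi^{\pm\lambda_i}$, together with $1$ if $N$ is odd. Here $\lambda_1\ge\dots\ge\lambda_{\lfloor N/2\rfloor}\ge0$. By the Cartan decomposition, this \emph{relative position} $\lambda$ classifies the pair of lattices up to isometry.

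We identify $G/K_\tau$ with the set $\cL$ of pairs of self-dual lattices, one in $V$ and one in $W$. If $x,y\in\cL$ have relative positions $\lambda$ in $V$ and $\mu$ in $W$, put
$$\dist(x,y)=(\lambda_1,\mu_1,\lambda_2,\mu_2,\dots)\in\Inv.$$
We order $\Inv$ lexicographically; this is a well-ordering. The algebra $\cH$ has a basis $T_a$, $a\in\Inv$, which acts on functions on $\cL$ by $(T_af)(x)=\sum_{\dist(x,y)=a}f(y)$. One has $T_aT_b=T_{a+b}+\text{lower terms}$. Hence $\cH_\star$ is generated by the operators $T^\star_r$ of relative position $(1^r,0,\dots,0)$.

\subsection{Special cycles as functions}\label{ss:cyc}
Fix $g^{(\tau)}$ and put $K'=g^{(\tau)}K^{(\tau)}(g^{(\tau)})^{-1}$. We use two facts from \cite[\S2.3]{Jet14}.
\begin{itemize}
\item The stabilizer of $Y$ in $\G(\Q)$ is $\Hbf(\Q)\mathbf Z_\G(\Q)$. Two elements of $\G(\Af)/K$ define the same cycle exactly when they lie in the same orbit of this group.
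\item An id\`ele $s$ of $E$ acts by $\cZ_K(g)\mapsto\cZ_K(hg)$, for any $h\in\Hbf(\Af)$ with $\det h=\bar s_f/s_f$.
\end{itemize}
Let $E^1\subset E^\times$ be the group of elements of norm one. Let $E_c$ be the class field of the group of id\`eles $s$ such that $\bar s_f/s_f\in E^1\cdot(U_c\times\det(\Hbf\cap K'))$. A unit in $E^1$ is a root of unity, and it is trivial if it is $\equiv1\bmod N_0$. Therefore $\Gal(E_c/E_0)=U_0/U_c$, and inertia at $\tau$ surjects onto this group. The place $\tau$ splits completely in $E_0/E$.

Let $\cM$ be the group of finitely supported functions $H^1\backslash\cL\to\Z$. It has commuting actions of $\cH$ and of $U_0=H/H^1$. Put $\cM_c=\cM^{U_c}$. The following description is a form of those in \cite{LS24,Sha23}.

\begin{prop}\label{prop:cyc}
The map $\cyc\colon\cM\to\Z[\cZ_K]$, $f\mapsto\sum_{x\in H^1\backslash\cL}f(x)\cZ_K(xg^{(\tau)})$, is well defined, injective and $\cH$-linear. Under it, the Galois action of $s\in k^\times$ corresponds to the action of $\bar s/s\in U_0$.
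\end{prop}

\begin{proof}
Let $\Gamma$ be the group of elements of $\Hbf(\Q)\mathbf Z_\G(\Q)$ that lie in $K'$ away from $\tau$. Write $\gamma\in\Gamma$ as $(z_1h,z_2h)$ with $z_1,z_2\in E^1$. The elements $z_1$, $z_2$ and $\det h$ of $E^1$ lie in the group generated by the eigenvalues of $\gamma$. So they are units away from $\tau$ and are $\equiv1\bmod N_0$. They are also units at $\tau$, since $\tau$ is inert. Hence they equal $1$. Thus $\Gamma=\Hbf^{\rm der}(\Q)\cap K'$, which is dense in $H^1$ by strong approximation.

It follows that the connected components of $\Gamma\backslash(Y\times\cL)$ are indexed by $H^1\backslash\cL$, and that they map onto distinct special cycles. Each map has degree one, because a very general point of $Y$ lies on no other $\G(\Q)$-translate of $Y$. So $\cyc$ is injective, and it is the push-forward along $\Gamma\backslash(Y\times\cL)\to\Sh(\C)$.

Since $K$ is neat, the analogous map for an open subgroup of $K_\tau$ is a base change of this one. Pull-back and push-forward of cycles between levels therefore correspond to pull-back of functions and summation over fibres. This gives the $\cH$-linearity. The last assertion is the second fact above.
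\end{proof}

\subsection{Integral models}\label{ss:models}
Let $\tau$ be good and write $q=p^f$. Let $\mathscr S_\star$ be the integral canonical model of $\Sh_\star$ over $\cO$ \cite{Kis10}. By \cite[\S\S3--5]{RSZ21}, the product of the Shimura datum of $\G_\star$ with a suitable torus datum is of PEL type. Its integral canonical model is the product of $\mathscr S_\star$ with a finite \'etale moduli space of abelian schemes $A_0$ with complex multiplication by $E$. We fix one such $A_0$ over the Witt vectors $\breve\Z_p$ of $\ov\F_p$, the same for $V$ and $W$.

Then $\mathscr S_\star\otimes\breve\Z_p$ classifies abelian schemes $A$ up to prime-to-$p$ isogeny, with an $\cO_E$-action, a prime-to-$p$ polarization and a level structure away from $p$. The eigenspaces of $E$ in $\Lie A$ have the same ranks as in $\Lie A_0^N$, namely $0$ or $N$, except at one conjugate pair of embeddings. That pair lies above $\tau$, and the ranks there are $1$ and $N-1$.

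A \emph{$\tau$-isogeny} is a quasi-isogeny that preserves these structures and is an isomorphism on the $v$-divisible groups for the places $v\ne\tau$ above $p$. It is \emph{bounded by $b$} if $p^b$ times it is an isogeny. The $\tau$-isogenies bounded by $b$ form a scheme that is proper over $\mathscr S_\star$ by both projections (see \cite[\S4]{Moo04}). For large $b$, its image in $\mathscr S_\star\times\mathscr S_\star$ contains the closure of any given Hecke correspondence at $\tau$.

The reduction of a cycle is the special fibre of its closure, taken over a finite extension of $\breve\Z_p$ over which the cycle is defined. It does not depend on the extension, and it is unchanged by the action of inertia.

\section{Local Galois Action}\label{sec:galois}

\subsection{Local invariants}\label{ss:inv}
A \emph{frame} is an orthogonal basis $e_1=e,e_2,\dots,e_n$ of $V$ with $\la e_i,e_i\ra=\epsilon_i:=(-1)^{i-1}$. The group $H$ permutes the frames transitively. The vectors $u_i=e_i+e_{i+1}$ are isotropic. For $a\in\Z_{\ge0}^{n-1}$ put
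$$B_i=\cO\varpi^{-a_i}u_i+\cO\varpi^{a_i}e_i\quad(i<n),\qquad B_n=\cO e_n,\qquad L_i=B_i\perp B_{i+2}\perp\cdots .$$
Then $L_i$ is a self-dual lattice in $V_i=ke_i+\dots+ke_n$, so $x_a=(L_1,L_2)$ lies in $\cL$. We write $L^{(i)}$ for $L_1$ if $i$ is odd and for $L_2$ if $i$ is even.

\begin{lem}\label{lem:normal}
Every $x\in\cL$ equals $x_a$ for some frame and some $a\in\Inv$.
\end{lem}

\begin{proof}
Start from $x=(L_1,L_2)$ and $e_1=e$. Suppose that $i<n$, and that we have constructed $e_i\in V_i$ and self-dual lattices $L_i\subset V_i$ and $L_{i+1}\subset V_{i+1}=V_i\cap e_i^\perp$. Let $v=\varpi^{a_i}e_i$ be primitive in $L_i$. Then $a_i\ge0$.

There is an isotropic $u_i\in\varpi^{a_i}L_i$ with $\la u_i,e_i\ra=\epsilon_i$. If $a_i=0$, add to $e_i$ a vector of norm $-\epsilon_i$ in the self-dual lattice $L_i\cap V_{i+1}$. If $a_i>0$, choose $w\in L_i$ with $\la w,v\ra=1$. Since the trace of $\cO$ is surjective, successive approximation gives $t\in\cO$ with $w+tv$ isotropic. A unit multiple of $\varpi^{a_i}(w+tv)$ is then as required.

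For any such $u_i$, put $e_{i+1}=u_i-e_i$. The self-dual plane $B_i$ splits off from $L_i$, and we let $L_{i+2}$ be its complement. Continuing, we obtain a frame with $x=x_a$ and $a\in\Z_{\ge0}^{n-1}$.

Only finitely many $a$ arise in this way, since $\varpi^{-a_i-a_{i+1}}\in\la L_1,L_2\ra$ for $i\le n-2$. Take the lexicographically largest. If $a_i<a_{i+2}$, then $u_i+\varpi^{a_i-a_{i+2}}u_{i+2}$ is another permitted choice at step $i$. Its pairing with $\varpi^{-a_{i+1}}u_{i+1}\in L_{i+1}$ has valuation less than $-a_{i+1}$. So this choice leads to a larger $a_{i+1}$, which is a contradiction. Hence $a\in\Inv$.
\end{proof}

From now on we fix a frame that spans the base lattice $L_0:=L_{V,\tau}$, so that $x_0$ is the base point. Its orbit $Hx_0$ consists of the pairs $(M\perp\cO e,M)$. Define
$$\inv_\tau(x)=\min_{y\in Hx_0}\dist(x,y).$$

\begin{lem}\label{lem:proj}
For $a\in\Inv$ one has $\inv_\tau(x_a)=a$, and the minimum is attained only at $y=x_0$.
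\end{lem}

\begin{proof}
Clearly $\dist(x_a,x_0)=a$. Let $y=(L,M)\in Hx_0$ satisfy $b=\dist(x_a,y)\le a$. We show by induction on $i$ that $b_j=a_j$ for $j<i$ and that $e_1,\dots,e_i\in L$. This holds for $i=1$. Assume it for some $i<n$, so that $b_i\le a_i$.

Let $\omega=u_i\wedge u_{i-2}\wedge\cdots$, with $r=\lceil i/2\rceil$ factors. Then
$$\varpi^{-a_i-a_{i-2}-\cdots}\,\omega\in\textstyle\bigwedge^rL^{(i)}\subset\varpi^{-b_i-b_{i-2}-\cdots}\bigwedge^rL,$$
so $\omega\in\varpi^{a_i-b_i}\bigwedge^rL$. Contract with the forms $\la\cdot,e_j\ra$ for $j=i-2,i-4,\dots$, which are integral on $L$. This gives $u_i\in\varpi^{a_i-b_i}L$. As $\la u_i,e_i\ra$ is a unit, we get $b_i=a_i$, and then $e_{i+1}=u_i-e_i\in L$.

In the end $L\supset L_0$, so $L=L_0$ and $y=x_0$.
\end{proof}

These two lemmas prove Theorem~\ref{thm:cond}(i). For $n=3$, the point where the minimum is attained is the convex projection used in \cite{Jet14}.

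\subsection{The local conductor}
By Proposition~\ref{prop:cyc}, Theorem~\ref{thm:cond}(ii) follows from the next lemma. A lattice $L$ is \emph{adapted} to a non-degenerate subspace $Z$ if $L=(L\cap Z)\perp(L\cap Z^\perp)$.

\begin{lem}\label{lem:stab}
Let $a\in\Inv$ and $c=c(a)$. Then $\det\Stab_H(x_a)=U_c$. If $c=0$, there is a subspace $Z\subset W$ of dimension $1$ or $2$ to which both lattices of $x_a$ are adapted.
\end{lem}

\begin{proof}
Let $h\in H$ fix $x_a$. By Lemma~\ref{lem:proj} it fixes $L_0$. Suppose that $he_j\equiv e_j\bmod\varpi^cL_0$ for all $j\le i$, as is the case for $i=1$. The vector $hu_i$ lies in $L_0\cap\varpi^{a_i}L^{(i)}$. By the definition of $c$, this implies
$$hu_i\equiv t_iu_i+t_{i-2}u_{i-2}+\cdots\pmod{\varpi^cL_0},\qquad t_j\in\cO.$$
Pairing with $he_j\equiv e_j$ gives $t_j\epsilon_j\equiv\la u_i,e_j\ra$. So $hu_i\equiv u_i$, and hence $he_{i+1}\equiv e_{i+1}$. By induction $h\equiv1\bmod\varpi^c$, and $\det h\in U_c$.

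Conversely, let $t\equiv1\bmod\varpi^c$ be a unit. We construct $h\in\Stab_H(x_a)$ with $\det h=t/\bar t$. It will act trivially on the complement of a subspace $Z\subset W$.

\medskip\noindent\textbf{Case 1: $c=a_i-a_{i+2}$ with $i\le n-3$.} Let $Z$ be the hyperbolic plane $ku_{i+1}+ku_{i+2}$. Put $hu_{i+2}=tu_{i+2}$ and $hu_{i+1}=\bar t^{-1}u_{i+1}$. Then
$$h-1=\epsilon_i\bigl((t-1)\la\cdot,u_{i+1}\ra u_{i+2}+(\bar t^{-1}-1)\la\cdot,u_{i+2}\ra u_{i+1}\bigr).$$
The lattice $L^{(i)}$ contains $\varpi^{a_i}u_{i+1}$ and $\varpi^{-a_{i+2}}u_{i+2}$. The lattice $L^{(i+1)}$ contains $\varpi^{-a_{i+1}}u_{i+1}$ and $\varpi^{a_{i+1}}u_{i+2}$. So both lattices are stable under $\varpi^c\la\cdot,u_{i+1}\ra u_{i+2}$ and $\varpi^c\la\cdot,u_{i+2}\ra u_{i+1}$, and therefore under $h$. If $c=0$, they are also stable under the orthogonal projection onto $Z$.

\medskip\noindent\textbf{Case 2: $c=a_{n-2}$.} Let $Z=ke_{n-1}+ke_n$. Choose $s\in\varpi^{2c}\cO$ with $s\bar t+\bar st=(1-t)(1-\bar t)$, and put
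$$hu_{n-1}=\bar t^{-1}u_{n-1},\qquad he_{n-1}=te_{n-1}+(1+s-t)u_{n-1}.$$
The choice of $s$ makes $h$ an isometry, and $h$ visibly preserves $B_{n-1}$. Moreover $h\equiv1\bmod\varpi^c$, and $(h-1)e_{n-1}=se_{n-1}+(1+s-t)e_n$. Since $\varpi^ce_{n-1}\in B_{n-2}$, it follows that $h$ preserves $B_{n-2}\perp B_n$. If $c=0$, then $B_{n-2}=\cO e_{n-2}+\cO e_{n-1}$, so both lattices are adapted to $Z$.

\medskip\noindent\textbf{Case 3: $c=2a_{n-1}$.} Let $Z=ke_n$ and $he_n=(t/\bar t)e_n$. Then $(h-1)B_{n-1}\subset\varpi^{a_{n-1}}\cO e_n\subset B_{n-1}$, so $h$ fixes $x_a$. If $c=0$, then $B_{n-1}=\cO e_{n-1}+\cO e_n$, so both lattices are adapted to $Z$.
\end{proof}

\subsection{The Hecke action on invariants}
Let $f_a\in\cM_0$ be the characteristic function of $Hx_a$. These functions form a basis of $\cM_0$. Note that $c(\ba(j))=j$, and that $a-\ba(j)\in\Inv$ whenever $c(a)\ge j$. Let $\chi_j$ be the characteristic function of one $H^1$-orbit in $Hx_{\ba(j)}$. By Lemma~\ref{lem:stab}, $\chi_j$ lies in $\cM_j$ and its trace under $U_0/U_j$ is $f_{\ba(j)}$.

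\begin{prop}\label{prop:free}
(i) $T_af_0=f_a+\text{lower terms}$. Hence $T\mapsto Tf_0$ is an isomorphism $\cH\to\cM_0$.

(ii) The $\cH[U_0]$-module $\cM_c$ is generated by $\chi_0,\dots,\chi_c$.
\end{prop}

\begin{proof}
The value $(T_af_0)(x)$ counts the $y\in Hx_0$ with $\dist(x,y)=a$. By Lemma~\ref{lem:proj} it is $0$ if $\inv_\tau(x)>a$ and $1$ if $\inv_\tau(x)=a$. This proves (i). It also follows that $T_bf_a=f_{a+b}+\text{lower terms}$.

For (ii), let $a$ be the largest invariant in the support of $f\in\cM_c$, and put $j=\min(c,c(a))$. The restriction of $f$ to $Hx_a$ is $U_j$-invariant. The group $U_0/U_j$ permutes the orbits of $\det^{-1}(U_j)$ in $Hx_a$ simply transitively.

The function $T_{a-\ba(j)}\chi_j\in\cM_j$ is non-negative, and its trace is $f_a+\text{lower terms}$. So it vanishes on larger invariants, and on $Hx_a$ it is the characteristic function of a single orbit of $\det^{-1}(U_j)$. Subtracting a combination of its translates from $f$ lowers $a$. We conclude by induction.
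\end{proof}

With complex coefficients, triangularity statements like (i) go back to the theory of Shintani functions \cite{KMS03}.

\section{Computing the Hecke Polynomials}\label{sec:hecke}

\subsection{The Satake transform}\label{ss:satake}
Let $N=\dim\star$ and $m=\lfloor N/2\rfloor$. Choose a Witt basis of the base lattice, with isotropic vectors $v_{\pm1},\dots,v_{\pm m}$. For a self-dual lattice $L$, define $\nu(L)\in\Z^m$ by requiring that $L\cap(kv_1+\dots+kv_i)$ project onto $\varpi^{-\nu_i}\cO v_i$. The Satake transform of the operator of relative position $\lambda$ is
$$\cS(T_\lambda)=\sum_Lz^{\nu(L)}\in\Z[z_1^{\pm1},\dots,z_m^{\pm1}],$$
where $L$ runs over the lattices in position $\lambda$ relative to the base lattice.

We use the following standard facts \cite[\S4.2]{Car79}. The map $\cS$ is a ring homomorphism. Writing $z_i=q^{N+1-2i}x_i$, its image is invariant under permutations and inversions of the $x_i$. The coefficient of $z^\lambda$ in $\cS(T_\lambda)$ is $1$, and all other exponents are smaller than $\lambda$ in the dominance order. In particular $\cS$ is injective, and it remains injective modulo any integer.

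Let $\sigma_r$ be the $r$-th elementary symmetric function. By these facts, the $\cS(T_r^\star)$ are related to the elements $q^{r(N-r)}\sigma_r(x_1+x_1^{-1},\dots,x_m+x_m^{-1})$ by a unitriangular integer matrix. Hence
\begin{equation}\label{eq:int}
q^{r(N-1)}\sigma_r(x_1+x_1^{-1},\dots,x_m+x_m^{-1})\in q^{r(r-1)}\cH_\star .
\end{equation}
So $H_\star$, $R_\star$, $H_\tau$ and $\Pi$ have coefficients in $\cH$. The same holds for the polynomials $H_\star^\circ$ and $R_\star^\circ$, obtained from $H_\star$ and $R_\star$ by removing the factor of the middle parameter when $N$ is odd.

\subsection{Reduction modulo $q+1$}
We use the fixed-point argument behind the Brauer homomorphism of Treumann and Venkatesh \cite{TV16}. Given a non-degenerate subspace $Z$, let $\mu_Z$ be the group of $(q+1)$-th roots of unity in $k$, acting by scalars on $Z$ and trivially on $Z^\perp$.

\begin{lem}\label{lem:smith}
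The sum of a $\mu_Z$-invariant integer-valued function over a finite $\mu_Z$-stable set of lattices, or of pairs of lattices, is congruent modulo $q+1$ to its sum over those that are adapted to $Z$.
\end{lem}

\begin{proof}
If $\zeta\in\mu_Z$ is not $1$, then $\zeta-1$ is a unit times the projection onto $Z$. So $\mu_Z$ acts freely on the lattices that are not adapted to $Z$.
\end{proof}

\begin{prop}\label{prop:mod}
Modulo $q+1$ one has
$$R_\star(u+2)\equiv\sum_{r=0}^m(-1)^rT_r^\star\,u^{\lceil N/2\rceil-r},\qquad H_\tau(1)\equiv\pm C_0\cdot\Res(R_V^\circ,R_W^\circ).$$
\end{prop}

\begin{proof}
For a hyperbolic plane, counting in the tree gives $\cS(T_1)=z+(q-1)+q^2z^{-1}$ \cite[\S4.4]{Jet14}. In general, apply Lemma~\ref{lem:smith} successively to the planes $kv_i+kv_{-i}$. This gives
$$\cS(T_r^\star)\equiv\sigma_r(s_1,\dots,s_m),\qquad s_i=z_i-2+z_i^{-1}.$$
Since $q^2\equiv1$, we have $q^{N-1}x_i^{\pm1}\equiv z_i^{\pm1}$, and $q^{N-1}\equiv1$ for odd $N$. So the roots of $R_\star(u+2)$ reduce to $s_1,\dots,s_m$, together with $0$ if $N$ is odd. This proves the first congruence. The second follows from the identities
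$$\prod_{\pm,\pm}(1-z^{\pm1}z'^{\pm1})=(z+z^{-1}-z'-z'^{-1})^2,\qquad (1-z)(1-z^{-1})=-(z-2+z^{-1}).\qedhere$$
\end{proof}

\begin{prop}\label{prop:key}
$C_0f_0\equiv\pm f_{\ba(1)}\pmod{q+1}$.
\end{prop}

\begin{proof}
We work modulo $q+1$, and first show that $C_0f_0$ vanishes at $x_a$ if $c(a)=0$. Take $Z$ as in Lemma~\ref{lem:stab}, and write $V=V'\perp Z$ and $W=W'\perp Z$. Consider the restriction of $H$-invariant functions to the pairs adapted to $Z$. By Lemma~\ref{lem:smith}, it intertwines $T_r^\star$ with $\sum_jT^{\star'}_{r-j}\otimes T_j^Z$. Recall that $C_0$ is the resultant of $R_V(u+2)$ and $R_W(u+2)$, which are given by Proposition~\ref{prop:mod}.

Suppose that $\dim Z=1$. The top operator $T_m^\star$ of the even-dimensional space restricts to $0$. So both polynomials have constant term $0$ after restriction, and their resultant vanishes.

Suppose that $\dim Z=2$. After restriction the two polynomials have factors $u-t_V$ and $u-t_W$, where $t_\star$ is $T_1^Z$ acting on the $Z$-part of the lattice in $\star$. Their resultant is therefore a multiple of $t_V-t_W$. As a function of the two $Z$-parts, $f_0$ is a multiple of the characteristic function of the diagonal. Since $T_1^Z$ is symmetric, $t_V-t_W$ kills this function.

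It remains to find the leading term. Renumber the $s_i$ so that those of $V$ have odd indices and those of $W$ have even indices, and put $s_n=0$. Then
$$\cS(C_0)\equiv\pm\prod_{\substack{1\le i<j\le n\\ j-i\text{ odd}}}(s_i-s_j).$$
The lexicographically largest monomial of this product is $\pm z^{\ba(1)}$. Hence $C_0\equiv\pm T_{\ba(1)}+\text{lower terms}$, and so $C_0f_0\equiv\pm f_{\ba(1)}+\text{lower terms}$. Every $a<\ba(1)$ has $c(a)=0$, so the lower terms vanish.
\end{proof}

\section{The Congruence Relation on Cycles}\label{sec:cong}

In this section $\tau$ is good and $\varpi=p$. Until Section~\ref{ss:special} we fix $\star$, of dimension $N\ge2$, and write $S=S_\star$ and $\phi=\phi_\star$. For $F=\Q$ and similitude groups, Proposition~\ref{prop:ES} below is due to B\"ultel--Wedhorn \cite{BW06} and Koskivirta \cite{Kos14}, building on Moonen \cite{Moo04}. We follow their strategy to obtain it in the form that we need.

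\subsection{Newton strata}
For $x\in S(\ov\F_p)$, let $\sX=A[\tau^\infty]$. Its contravariant Dieudonn\'e module is a sum $\bigoplus_{j\in\Z/2f}D_j$ of modules of rank $N$. The Frobenius $\mathsf F$ maps $D_j$ onto $D_{j+1}$ for $f-1$ indices, and onto $pD_{j+1}$ for $f-1$ others. At the two remaining indices, which differ by $f$, its elementary divisors are $(p,1,\dots,1)$ and $(p,\dots,p,1)$.

Put $\theta=q^{-1}\mathsf F^{2f}$. Then either $\theta D_0=D_0$, or the elementary divisors of $\theta D_0$ with respect to $D_0$ are $(p,1,\dots,1,p^{-1})$. A $\tau$-isogeny with source $x$ is determined by the resulting lattice $D_0'\subset D_0[1/p]$, since the other components are recovered from $\mathsf F$ and duality.

The point $x$ is \emph{basic} if all slopes of $\theta$ are $0$. It is \emph{$\mu$-ordinary} if they are $(1,0,\dots,0,-1)$. The basic locus $S^{\rm b}$ is closed, and the $\mu$-ordinary locus is open and dense \cite{Wed99}.

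Over any base of characteristic $p$, the twist $\sX^{(q^2)}$ has the same signature as $\sX$. The quasi-isogeny $q^{-1}\mathrm{Frob}_{q^2}\colon\sX\to\sX^{(q^2)}$ preserves the polarizations, so it defines a $\tau$-isogeny. Taking its target gives a morphism $\phi'\colon S\to S$, which replaces $D_0$ by $\theta D_0$.

\begin{lem}\label{lem:newton}
(i) A non-basic point is the source of only finitely many $\tau$-isogenies with a given bound.

(ii) Each irreducible component of $S^{\rm b}$ has dimension $\lfloor(N-1)/2\rfloor$ and is stable under $\phi'$.
\end{lem}

\begin{proof}
(i) The Newton polygon of $(D_0',\theta)$ lies above its Hodge polygon and has integral break points. So its negative slopes add up to $-1$ and its positive slopes add up to $1$. The corresponding break points lie on the Hodge polygon. At such a point an $F$-crystal over a perfect field splits, compatibly with both polygons \cite[Thm.~1.6.1]{Kat79}. Hence $D_0'=D^+\oplus D^0\oplus D^-$, where $\theta D^0=D^0$ and $\theta^{\pm1}D^\pm$ has colength one in $D^\pm$.

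Since $\theta$ is topologically nilpotent on $D^+$, a $\theta$-stable sublattice of $D^+$ is either $D^+$ or contained in $\theta D^+$. So the possible lattices $D^+$ form a single chain $\theta^iD^+$, and likewise for $D^-$. The lattice $D^0$ is spanned by a lattice in the finite-dimensional $k$-space of $\theta$-invariants. In each case a bound leaves finitely many choices.

(ii) By \cite[Thm.~6.30]{RZ96}, $S^{\rm b}$ is uniformized by copies of the Rapoport--Zink space of $\tau$-isogenies from a basic point. The irreducible components of this space have dimension $\lfloor(N-1)/2\rfloor$. Each is defined by an inclusion between $D_0'$ and a fixed $\theta$-stable lattice. This is proved in \cite{VW11} for $k_0=\Q_p$ and in \cite[Thm.~1.1 and \S4]{Cho18} in general. Such a condition is preserved by $D_0'\mapsto\theta D_0'$.
\end{proof}

\subsection{The $\mu$-ordinary locus}
Let $x$ be $\mu$-ordinary. Applying the above decomposition to every $D_j$ gives $\sX=\sX^+\times\sX^0\times\sX^-$, with $\theta$-slopes $1,0,-1$ and ranks $1,N-2,1$. In each eigenspace of each factor, the Hodge filtration is zero or everything. The same is true at the other places above $p$. By Grothendieck--Messing theory, all these groups lift uniquely to $\breve\Z_p$, together with their $\cO_E$-linear endomorphisms. Their product defines the \emph{canonical lift} $\tilde x$ of $x$ \cite{Moo04}.

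The rational $\tau$-adic Tate module of $\tilde x$ is a Hermitian space $\sV=\sV^+\oplus\sV^0\oplus\sV^-$, in which $\sV^\pm$ are isotropic lines orthogonal to $\sV^0$. Choose a Witt basis of the Tate lattice with $v_{\pm1}\in\sV^\pm$. The Hecke translates of $\tilde x$ at $\tau$ are points $\tilde x_L$, indexed by the self-dual lattices $L\subset\sV$. Let $L^0\subset\sV^0$ be the projection of $L\cap(\sV^+\oplus\sV^0)$.

\begin{lem}\label{lem:ord}
The reduction of $\tilde x_L$ depends only on $(\nu_1(L),L^0)$. Writing it as $x(\nu_1(L),L^0)$, one has $\phi'(x(j,L^0))=x(j+1,L^0)$.
\end{lem}

\begin{proof}
The slope filtration of a $\mu$-ordinary $p$-divisible group with $\cO$-action lifts to every deformation with $\cO$-action \cite[\S2.1]{Moo04}. Apply this to $\tilde x_L$. There are no homomorphisms between pieces of different slopes, so the quasi-isogeny from $\tilde x$ to $\tilde x_L$ respects the filtrations. On each graded piece it is determined by the corresponding graded piece of $L$.

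Over $\ov\F_p$, both groups and the quasi-isogeny are the products of their graded pieces. So the reduction of $\tilde x_L$ is determined by the graded pieces of $L$. By self-duality, these are determined by $(\nu_1(L),L^0)$. Finally, on the three factors $q^{-1}\mathrm{Frob}_{q^2}$ equals $p$, $1$ and $p^{-1}$ up to isomorphism. This gives the formula for $\phi'$.
\end{proof}

The moduli interpretation need not be defined over $\F_{q^2}$, so the next statement requires proof.

\begin{lem}\label{lem:frob}
$\phi'=\phi$.
\end{lem}

\begin{proof}
Let $x$ be $\mu$-ordinary. By Tate's theorem, its abelian variety has complex multiplication by a Rosati-stable commutative $E$-algebra. By the Serre--Tate theorem this action lifts to $\tilde x$, so $\tilde x$ is a special point.

The cocharacter of this special point is the difference between its CM type and the type induced from $A_0$. The two types agree on $\sX^0$ and at the other places above $p$. On $\sX^+$ they differ at exactly one embedding. So the cocharacter factors through the torus $\Res_{k/\Q_p}\G_m$ that acts on $\sV^+$ and dually on $\sV^-$. It is defined over $k$, and its reflex norm sends $p$ to $p^{\pm1}$.

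By the reciprocity law for special points, a Frobenius element over $k$ sends $\tilde x$ to a point $\tilde x_L$ with $\nu_1(L)=\pm1$ and with $L^0$ unchanged. By Lemma~\ref{lem:ord}, either $\phi(x)=\phi'(x)$ or $\phi'(\phi(x))=x$. The morphism $\phi'\phi$ has zero differential, so its fixed points are isolated. Hence $\phi$ and $\phi'$ agree on a dense set of points.
\end{proof}

\subsection{The Eichler--Shimura relation}
Let $C$ be a cycle of dimension $N-1$ on $S\times S$ whose support is proper over both factors. Let $\zeta$ be a $d$-cycle on $S\times S'$, with $S'$ smooth. Write $|C|(|\zeta|)$ for the image of the support of $\zeta$ under the set-theoretic correspondence $|C|$. The refined intersection product defines
$$C_*\zeta\in\CH_d\bigl(|C|(|\zeta|)\bigr).$$
This construction is bilinear, and $\phi_*(C_*\zeta)=((1\times\phi)_*C)_*\zeta$ \cite[\S\S8.1, 16.1]{Ful98}. Refined products and proper push-forward commute with specialization \cite[\S20.3]{Ful98}. For $T\in\cH_\star$, let $\ov T$ be the reduction of the corresponding cycle on $\Sh_\star\times\Sh_\star$. If $T$ is a double coset and $\eta$ is an effective $d$-cycle on $\Sh_\star$ or on $\Sh$, we obtain
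\begin{equation}\label{eq:sp}
\ov{T\eta}=\ov T_*\,\ov\eta\quad\text{in }\CH_d\bigl(|\ov T|(|\ov\eta|)\bigr).
\end{equation}

\begin{prop}\label{prop:ES}
If $H_\star(z)=\sum A_jz^j$, then $\sum_j(1\times\phi^j)_*\ov{A_j}=0$ as a cycle on $S\times S$.
\end{prop}

\begin{proof}
Write $H_\star^\circ(z)=\sum A^\circ_jz^j$ and $C=\sum(1\times\phi^j)_*\ov{A_j^\circ}$. Let $x$ be $\mu$-ordinary. By \eqref{eq:sp} and Lemma~\ref{lem:newton}(i), $C_*[x]$ is the zero-cycle $\sum\phi^j(\ov{A_j^\circ\tilde x})$.

Let $A_j^\circ(L)$ be the coefficient in $A_j^\circ$ of the position of $L$ relative to the Tate lattice. By Lemmas~\ref{lem:ord} and~\ref{lem:frob}, $C_*[x]$ is the image of the formal sum
$$\sum_j\sum_LA_j^\circ(L)\,z_1^{\,j+\nu_1(L)}\,[L^0]$$
under the map $z_1^i[L^0]\mapsto[x(i,L^0)]$. This sum is a Laurent polynomial in $z_1$ over the Hecke algebra of $\U(\sV^0)$. Its Satake transform is $\sum_j\cS(A_j^\circ)z_1^j$, which vanishes because $z_1=q^{N-1}x_1$ is a root of $H^\circ_\star$. Hence $C_*[x]=0$.

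By Lemma~\ref{lem:newton}(i), a component of $C$ that is not contained in $S^{\rm b}\times S^{\rm b}$ is generically finite over a component of $S$. For general $x$, distinct such components have disjoint fibres over $x$, so their contributions to $C_*[x]$ cannot cancel. Therefore $C$ is supported on $S^{\rm b}\times S^{\rm b}$.

If $N$ is even, this set has dimension $N-2$. So $C=0$, and $H_\star=H^\circ_\star$ in this case. If $N$ is odd, then $C$ is a combination of products $Z\times Z'$ of components of $S^{\rm b}$. By Lemmas~\ref{lem:newton}(ii) and~\ref{lem:frob},
$$\phi_*[Z']=q^{2\dim Z'}[Z']=q^{N-1}[Z'].$$
So $(1\times\phi)_*C=q^{N-1}C$. This is the assertion, since $H_\star(z)=(z-q^{N-1})H_\star^\circ(z)$.
\end{proof}

\subsection{Reductions of special cycles}\label{ss:special}
Hecke correspondences at $\tau$ are in general not finite over the basic locus. So Proposition~\ref{prop:ES} gives, for an arbitrary cycle, only a rational equivalence. For special cycles it gives an equality.

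\begin{thm}\label{thm:red}
Every special cycle $\eta$ satisfies the equalities of cycles
$$H_V(\phi_V)\,\ov\eta=0,\qquad H_W(\phi_W)\,\ov\eta=0,\qquad \phi_V\phi_W\,\ov\eta=q^{2n-4}\,\ov\eta .$$
\end{thm}

\begin{proof}
At a point of $\eta$, the abelian variety $A_V$ is $E$-linearly isogenous to $A_W\times A_0$. This persists under reduction. So at each point of $|\ov\eta|$ the two coordinates are either both basic or both non-basic.

Fix $\star$. Let $\Omega$ be the union of the closed sets $\phi_\star^j|\ov T|(|\ov\eta|)$, where $T$ runs over the double cosets that occur in the $j$-th coefficient of $H_\star$. By \eqref{eq:sp} and Proposition~\ref{prop:ES}, the class of $H_\star(\phi_\star)\ov\eta$ in $\CH_{n-2}(\Omega)$ is zero.

The part of $\Omega$ that comes from non-basic points has dimension at most $n-2$, by Lemma~\ref{lem:newton}(i). The remaining part lies in $S_V^{\rm b}\times S_W^{\rm b}$, which has dimension
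$$\lfloor(n-1)/2\rfloor+\lfloor(n-2)/2\rfloor=n-2 .$$
So $\dim\Omega\le n-2$, and $\CH_{n-2}(\Omega)$ is the group of $(n-2)$-cycles on $\Omega$. This proves the first two equalities.

By Proposition~\ref{prop:cyc}, $\eta$ is fixed by $\varpi\in k^\times$, and hence by a Frobenius element. So $\ov\eta$ is defined over $\F_{q^2}$. The total Frobenius $\phi_V\phi_W$ sends an irreducible $d$-cycle to $q^{2d}$ times its Galois conjugate. This gives the third equality.
\end{proof}

\begin{cor}\label{cor:Pi}
$\Pi\bigl((q^2-1)\phi_W\bigr)\,\ov\eta=0$ for every $\eta\in\Z[\cZ_K]$.
\end{cor}

\begin{proof}
Let $\mathsf v,\mathsf w$ be indeterminates. Map $\Q[\cZ_K][\mathsf v,\mathsf w]$ to cycles with rational coefficients by $\mathsf v^i\mathsf w^j\eta\mapsto\phi_V^i\phi_W^j\ov\eta$. Put
$$J=\bigl(H_V(\mathsf v),\ H_W(\mathsf w),\ \mathsf{vw}-q^{2n-4}\bigr)\subset(\cH\otimes\Q)[\mathsf v,\mathsf w].$$
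Since $\Z[\cZ_K]$ is stable under $\cH$, Theorem~\ref{thm:red} shows that the map kills $J\eta$ for every $\eta$.

Modulo $J$, the variables are invertible. Since $H_\star(z)$ divides $R_\star(z+q^{2N-2}z^{-1})$ as a Laurent polynomial, $R_V$ vanishes at
$$\mathsf v+q^{2n-2}\mathsf v^{-1}=\mathsf v+q^2\mathsf w,$$
and $R_W$ vanishes at
$$\mathsf w+q^{2n-4}\mathsf w^{-1}=\mathsf v+\mathsf w .$$
The difference of these two elements is $(q^2-1)\mathsf w$. Up to sign, $\Pi$ is the characteristic polynomial of $u-u'$ on $\cH[u,u']/(R_V(u),R_W(u'))$. By Cayley--Hamilton, $\Pi((q^2-1)\mathsf w)\in J$. The corollary follows because the group of cycles is torsion-free.
\end{proof}

\section{Distribution Relations and Proofs of Theorems~\ref{thm:main} and~\ref{thm:ideal}}\label{sec:dist}

\subsection{Proof of Theorem~\ref{thm:ideal}}
We may take $\xi_j=\cyc(\chi_j)$. By Propositions~\ref{prop:cyc} and~\ref{prop:free}(i), $P_j$ is the unique operator with $P_jf_0=f_{\ba(j)}$. By Proposition~\ref{prop:free}(ii), the image of the trace $\cM_c\to\cM_0$ is $I_cf_0$. This proves the ``if'' part.

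Conversely, suppose that $T\xi_0=\Tr_{E_c/E_0}\eta$ for an algebraic cycle $\eta$ defined over $E_c$. Discard the geometric components of $\eta$ that do not lie in $\cyc(\cM)$. This operation commutes with inertia at $\tau$, which surjects onto $\Gal(E_c/E_0)$. So we may assume that $\eta\in\cyc(\cM_c)$, and then $T\in I_c$. The last assertion is Proposition~\ref{prop:key}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:free}(i), $\xi=T\xi_0$ for a unique $T\in\cH$. Write $C_0=\pm P_1+(q+1)B$ with $B\in\cH$, and put
$$\xi'=T(\pm\xi_1+B\xi_0).$$
Then $\Tr_{E_1/E_0}\xi'=C_0\xi$. Proposition~\ref{prop:mod} gives $H_\tau(1)\in(q+1,C_0)$, and $\Fr_\tau$ fixes $\xi$. This proves (i).

Now let $\tau$ be good. The $q+1$ conjugates of $\xi'$ are conjugates under inertia, so they all have the same reduction. By (i) and Corollary~\ref{cor:Pi},
$$(q+1)\,\ov{\xi'}=\ov{C_0\xi}=\Bigl(\Pi(0)-\Pi\bigl((q^2-1)\phi_W\bigr)\Bigr)\ov\xi=(q+1)\,Q(\phi_W)\,\ov\xi .$$
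This is an equality in the torsion-free group of cycles, so we may divide by $q+1$. \qed

\begin{rem}
The same argument gives the reduction of any $\eta\in\cyc(\cM_c)$ with $c\ge1$. Since $I_c\subset I_1$, we can write $\Tr_{E_c/E_0}\eta=(AC_0+(q+1)A')\xi_0$ with $A,A'\in\cH$. Then $q^{c-1}\ov\eta=(AQ(\phi_W)+A')\ov{\xi_0}$.
\end{rem}

\begin{rem}\label{rem:sharp}
One has $H_\tau(1)\notin I_2$. Indeed, \eqref{eq:int} shows that $H_\star(z)\equiv z^N-B_\star z^{N-1}\pmod q$ with $B_\star\in T_1^\star+\Z$. So $H_\tau(1)\equiv1-B_VB_W$. By Proposition~\ref{prop:free}(i), $H_\tau(1)f_0$ is $\equiv-1\pmod q$ at the invariant $a=(1,1,0,\dots,0)$. Since $c(a)\le1$, any trace from $\cM_2$ is divisible by $q$ there.
\end{rem}

\subsection{The action by coset sums}
Let $T*\xi$ denote the action used in \cite{Jet14} (Remark~\ref{rem:formal}). Let $\deg\colon\cH\to\Z$ be the homomorphism that counts cosets.

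\begin{prop}\label{prop:formal}
The element $T*\xi_0$ is a trace from $E_2$ of an element of $\Z[\cZ_K]$ if and only if $q(q+1)$ divides $\deg T$. This condition holds for $T=H_\tau(1)$.
\end{prop}

\begin{proof}
The element $T*\xi_0$ is $U_0$-invariant. By Lemma~\ref{lem:stab}, it is a trace from $E_2$ exactly when its image $T*[0]$ in the coinvariants $\Z[\Inv]$ is divisible by $q(q+1)$. So it suffices to prove that $T*[0]\equiv(\deg T)[0]\pmod{q(q+1)}$. We may assume that $T=T_r^\star$ with $r\ge1$. We show that the stabilizer $K_H$ of $x_0$ in $H$ acts on the pairs occurring in $T*x_0$ with orbits of size divisible by $q(q+1)$.

Apply Lemma~\ref{lem:smith} successively to the lines $ke_2,\dots,ke_n$. The only pair adapted to all of them is $x_0$. So each orbit has size divisible by $q+1$.

Let $L\subset\star$ be in position $(1^r,0,\dots,0)$ relative to the base lattice, and let $I$ be the image of $\varpi L$ in $L_0/\varpi L_0$. An element $1+\varpi A$ of $K_H$ fixes $L$ exactly when $\la AI,I\ra=0$. This is an $\F_q$-linear condition on $A\bmod\varpi$, which ranges over the Lie algebra of the reduction of $\U(W)$. The condition is non-trivial, because the non-zero isotropic space $I$ has non-zero projection to $W$. So the orbits of the first congruence subgroup have size divisible by $q$.

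Finally, $\deg$ is evaluation at $z_i=1$, and $z_1$ is a root of $H_\star$. Hence $\deg H_\tau(1)=0$.
\end{proof}

\subsection{Ramification of the derived classes}
Let $\tau$ be good and $F\ne\Q$, so that the integral models are proper \cite[\S5.3.3]{Lan13}. Let $\Lambda$ be the ring of integers of a finite extension of $\Q_\ell$, with $\ell\ne p$. Let $\bT_\star$ be a $\Lambda$-free Galois-equivariant quotient of the middle cohomology of $\Sh_{\star,\ov E}$, on which $\cH_\star$ acts by scalars. Put $\bT=(\bT_V\otimes\bT_W)(n-1)$. This representation is unramified at $\tau$, and $\phi_V$ and $\phi_W$ act on it by push-forward. Set
$$\Delta=\phi_V+q^{2n-2}\phi_V^{-1}-\phi_W-q^{2n-4}\phi_W^{-1},\qquad \Psi=(\phi_W-\phi_V)\sum_{j\ge1}C_j\Delta^{j-1}.$$

Let $\xi,\xi'$ be as in Theorem~\ref{thm:main}. Let $t$ be a Hecke operator away from $p$ such that $t\xi$ and $t\xi'$ are homologically trivial with coefficients in $\Lambda$. Denote their Abel--Jacobi images by $y\in H^1(E_0,\bT)$ and $y'\in H^1(E_1,\bT)$. At the fixed place above $\tau$, choose an arithmetic Frobenius $\varphi\in\Gal(\ov E/E_1)$, and an element $\sigma$ of inertia that generates $\Gal(E_1/E_0)$.

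Let $M\in\Lambda$ divide both $q+1$ and the scalar $C_0$. Assume that $\ov\bT=\bT/M\bT$ has no non-zero vector fixed by $\Gal(\ov E/E_1)$. By Theorem~\ref{thm:main}(i), the class $\sum_{i=0}^qi\sigma^iy'$ is $\sigma$-invariant modulo $M$. It is therefore the restriction of a unique \emph{derived class} $\kappa\in H^1(E_0,\ov\bT)$.

\begin{thm}\label{thm:fs}
One has $\kappa(\sigma)=\Psi\bigl(y(\varphi)\bigr)$ in $\ov\bT$.

Suppose moreover that $C_1$ and $H_\star(1)H_\star(-1)$ are units of $\Lambda$, where $\star$ is the even-dimensional space. Then $\Psi$ induces an isomorphism $\ov\bT/(\varphi-1)\ov\bT\to\ov\bT^{\varphi=1}$. In that case $\kappa$ is ramified at the fixed place if and only if $y\bmod M$ is locally non-zero there.
\end{thm}

This is the analogue of \cite[Prop.~6.2]{Gro91}. The cocycle computation follows Nekov\'a\v r \cite{Nek92}.

\begin{proof}
Choose cocycles representing $y$ and $y'$, and denote them by the same letters. The cycles extend to the smooth proper model. So $y$ and $y'$ vanish on inertia, and their values at $\varphi$ are the Abel--Jacobi images of the reductions in $\bT/(\varphi-1)\bT$. Theorem~\ref{thm:main}(ii) thus gives $b\in\bT$ with
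\begin{equation}\label{eq:b}
y'(\varphi)=Q(\phi_W)\,y(\varphi)+(\varphi-1)b .
\end{equation}

By Theorem~\ref{thm:main}(i), there is $a\in\bT$ with $\sum_{i=0}^q\sigma^iy'=C_0y+\partial a$ on $\Gal(\ov E/E_1)$, where $\partial a(g)=(g-1)a$. Since $y'$ vanishes on inertia, $\sigma^{q+1}y'=y'$ as cocycles. Hence
$$(\sigma-1)\sum_ii\sigma^iy'=(q+1)y'-C_0y-\partial a\equiv-\partial a\pmod M .$$
Any cocycle $\kappa$ satisfies $(\sigma-1)\kappa=\partial(\kappa(\sigma))$. As $\ov\bT$ has no invariants, $\kappa(\sigma)\equiv-a$.

Evaluating the definition of $a$ at $\varphi$ gives $(\varphi-1)a=(q+1)y'(\varphi)-C_0y(\varphi)$. In particular $\varphi a\equiv a\pmod M$. Put $w=(q^2-1)\phi_W$. Using \eqref{eq:b}, we get
\begin{equation}\label{eq:a}
(\varphi-1)\bigl(a-(q+1)b\bigr)=-\Pi(w)\,y(\varphi).
\end{equation}
On $\bT$ we have $\Pi(\Delta)=0$, by Proposition~\ref{prop:ES} and Cayley--Hamilton. We also have $\phi_V\phi_W=q^{2n-4}\varphi$, and so
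$$\Delta-w=(1-\varphi^{-1})(\phi_V-q^2\phi_W).$$
Therefore $-\Pi(w)=\Pi(\Delta)-\Pi(w)=(1-\varphi^{-1})(\phi_V-q^2\phi_W)\Theta$, where $\Theta\equiv\sum_{j\ge1}C_j\Delta^{j-1}\pmod M$. By the Weil conjectures $\varphi-1$ is injective on $\bT$, so we may cancel it in \eqref{eq:a}. This gives $a\equiv\varphi a\equiv-\Psi(y(\varphi))$, which is the first assertion.

For the second, we work on $\ov\bT$. There $\Delta\Theta=0$ and $\Delta=(1-\varphi^{-1})(\phi_V-\phi_W)$. Since $C_1$ is a unit, $\Delta$ and $\Theta$ generate the unit ideal. So do $\varphi-1$ and $\phi_V-\phi_W$, because their ideal contains the invertible element $\phi_\star^2-1$. Hence
$$\ov\bT=\ker(\varphi-1)\oplus\ker(\phi_V-\phi_W)\oplus\ker\Theta .$$
On the first summand $\Psi$ is invertible. On the other two, $\Psi=0$ and $\varphi-1$ is invertible.
\end{proof}

\end{document}
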